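\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\numberwithin{equation}{section}
\newcommand\bR{{\mathbb R}}
\newcommand\cE{{\mathcal E}}
\newcommand\cR{{\mathcal R}}
\newcommand\cV{{\mathcal V}}
\newcommand\MW{{\rm MW}}
\newcommand\corr{{\rm corr}}
\newcommand\w{{\rm w}}
\newcommand\ba{{\mathbf a}}
\newcommand\sd{{\mathsf d}}
\newcommand\sN{{\mathsf N}}
\newcommand\sW{{\mathsf W}}
\newcommand\sM{{\mathsf M}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\saw{saw}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp Spectral Asymptotics for a strong degenerating magnetic field in dimension two: a proof by commutators}
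\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ivrii's local spectral asymptotics for the two-dimensional Schr\"odinger operator whose magnetic field vanishes along a curve, for all values of the coupling parameter. The remainder estimates come from two commutator arguments and the principal part from Taylor's formula. We also show that every band function of the model operator has exactly one critical point, a non-degenerate minimum. This removes the extra hypotheses which the original proof needs for the strongest fields.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\setcounter{subsection}{-1}

\subsection{Preface}
The subject of this paper is the operator
\begin{equation}
H=\sum_{j,k=1}^2P_jg^{jk}(x)P_k-V(x),\qquad P_j=hD_j-\mu V_j(x),
\label{H}
\end{equation}
with $0<h\ll1$, $\mu\ge1$ and a magnetic field vanishing to order $\nu-1$ on a curve. Ivrii \cite{Iv1} found its local spectral asymptotics with remainder $O(\mu^{-1/\nu}h^{-1})$; see also \cite[Ch.~14]{Iv2}. His proof follows the propagator through a hierarchy of zones, for several ranges of $\mu$. It uses the logarithmic uncertainty principle, several rounds of successive approximations, and the theory of non-degenerate strong fields. We know of no proof by another method.

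The proof below needs none of these tools. It rests on two statements in which no magnetic field appears.

The first is a Cauchy--Schwarz inequality for the Thomas--Reiche--Kuhn sum rule (Proposition \ref{sumrule}). It gives the sharp local Weyl law in a few lines and also handles critical points. Such sum rules were used for eigenvalue inequalities by Harrell and Stubbe \cite{HS}; we have not seen the sharp remainder deduced from them. The slowly varying test operators used at a saddle were suggested by the twist of Lieb, Schultz and Mattis \cite{LSM}.

The second says that a positive commutator determines a local trace with a sharp error (Proposition \ref{drift}). It adapts the complex deformation of Dimassi and Sj\"ostrand \cite[Ch.~12]{DS} (see also \cite{ADF}) to an abstract conjugate operator in the sense of Mourre \cite{Mo}, and ends with an inequality of Pleijel's type \cite{Pl}.

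The division into zones, the correction term and the rescaling technique are Ivrii's. No result of \cite{Iv1,Iv2} is used.

\subsection{Assumptions and notations}
The operator $H$ is self-adjoint and acts on $C_0^\infty(B(0,1))$ by \eqref{H}, with smooth real coefficients. Nothing is assumed outside this ball. As in \cite{Iv1}, where the operator is $\frac12H$, we take an integer $\nu\ge2$ and assume
\begin{equation}
(g^{jk})={\rm diag}(1,\sigma^2),\quad V_1=0,\quad V_2=\phi_0x_1^\nu/\nu,\qquad \sigma,\phi_0,V\ge\epsilon_0.
\label{hyp}
\end{equation}
The generic case is $\nu=2$. Near $\Sigma=\{x_1=0\}$ we pass to the coordinates $x_1(\phi_0/y')^{1/\nu}$ and $y=y(x_2)$, where $y'=(\phi_0\sigma^{-\nu})^{1/(\nu+1)}|_\Sigma$. Calling them $x_1$ and $x_2=y$ again, we have
\begin{equation}
V_1=0,\quad V_2=x_1^\nu/\nu,\quad g^{jk}(0,y)=\kappa(y)\delta^{jk},\quad V(0,y)=\kappa(y)W(y).
\end{equation}
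Here $W=(\sigma\phi_0)^{-2/(\nu+1)}V|_\Sigma$ is the normalized potential of \cite{Iv1}. The Jacobian adds to $H$ a smooth function times $h^2$. We keep this term in $H$ without displaying it, since it affects no argument. Put
\[
\gamma=\mu^{-1/\nu},\qquad \hbar=h/\gamma,\qquad \ba_0(\eta)=\hbar^2D_t^2+(\eta-t^\nu/\nu)^2 .
\]
Then $P_1^2+P_2^2=\ba_0(hD_y)$ for $x_1=\gamma t$, and $\mu^{-1/\nu}h^{-1}=\hbar^{-1}$. Let $\lambda_n(\eta)$ be the eigenvalues of $\ba_0(\eta)$, and ${\bf n}_0(y,\eta)$ the number of those below $W(y)$. With the Heaviside function $\theta$ and $F=|x_1|^{\nu-1}\det(g^{jk})^{1/2}$, the magnetic Weyl density is
\[
\cE^\MW(x)=\frac{\mu|x_1|^{\nu-1}}{2\pi h}\sum_{n\ge0}\theta\bigl(V-(2n+1)\mu hF\bigr).
\]
Let $\cE_0^\MW$ be the same expression with $g^{jk}$ and $V$ frozen at $(0,y)$, and
\[
\cE^\MW_\corr(y)=\frac1{2\pi h}\int{\bf n}_0(y,\eta)\,d\eta-\int\cE_0^\MW(x_1,y)\,dx_1 .
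\]
Finally, $e(x,x',\lambda)$ is the kernel of the spectral projector of $H$, $E=\theta(-H)$, and for real $\psi\in C_0^\infty(B(0,\frac12))$
\begin{align*}
\cR&=\Bigl|\int\bigl(e(x,x,0)-\cE^\MW(x)\bigr)\psi(x)\,dx\Bigr|,\\
\cR^*&=\Bigl|\int\bigl(e(x,x,0)-\cE^\MW(x)\bigr)\psi(x)\,dx-\int\cE^\MW_\corr(y)\psi(0,y)\,dy\Bigr|.
\end{align*}

We use freely the Weyl calculus with scalar and operator-valued symbols, including the theorems of Beals, G{\aa}rding and Egorov and the Helffer--Sj\"ostrand formula \cite{DS,Zw}. We also use Gaussian heat kernel bounds and the diamagnetic inequality. Two more standard facts, the Bohr--Sommerfeld rule and the decoupling of an isolated band, are stated where they are needed. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The letter $g$ denotes a function in $C_0^\infty(\bR)$, and $\bar\chi\in C_0^\infty((-2,2))$ equals $1$ on $[-1,1]$.

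\subsection{Results}
\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $\supp\psi$ be close enough to $\Sigma$. Fix $C_0$ and $\delta,\epsilon>0$.

\smallskip\noindent
(i) If $1\le\mu\le C_0h^{-\nu/3}$, then $\cR\le C\mu^{-1/\nu}h^{-1}$. If $|W'|+|W''|\ge\epsilon_0$, this holds up to $\mu=C_0h^{-\nu/2}$.

\smallskip\noindent
(ii) If $h^{-\nu/3}\le\mu\le C_0h^{-\nu}$, then $\cR^*\le C\mu^{-1/\nu}h^{-1}+Ch^{-\delta}$.

\smallskip\noindent
(iii) The term $h^{-\delta}$ may be omitted if for some $m$
\begin{equation}
\sum_{1\le k\le m}|W^{(k)}(y)|\ge\epsilon_0 .
\label{type}
\end{equation}
It may also be omitted if $\mu\ge\epsilon h^{-\nu}$ and
\begin{equation}
|\lambda_n(\eta)-W(y)|+|W'(y)|\ge\epsilon_0\qquad\forall n,\eta,y.
\label{nondeg}
\end{equation}

\noindent
(iv) If $\mu h^\nu$ exceeds a large enough constant, then $e(x,x,0)\le C_s\mu^{-s}$ near $\Sigma$ for every $s$.
\end{theorem}

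\begin{remark}
This is the main theorem of \cite{Iv1}. Condition \eqref{nondeg} is (4.16) of that paper, which its theorem quotes as (4.15). For $\mu\asymp h^{-\nu}$, part (ii) is derived there under additional hypotheses on the critical points of $\lambda_n$, namely (4.17) and $(4.18)_2$. Proposition \ref{band} makes them unnecessary, and it allows \eqref{type} in this range too.
\end{remark}

\subsection{Plan}
Section 1 contains the two facts we need about the classical model. Section 2 proves the two commutator statements and applies them zone by zone. Section 3 identifies the principal part. These sections settle the case of small $\hbar$, and Section 4 treats $\hbar\asymp1$.

\section{Classical dynamics}

\subsection{Pilot-model}
For fixed $\eta$ the symbol $a_0=\tau^2+(\eta-t^\nu/\nu)^2$ generates a flow in the $(t,\tau)$-plane, along which $y$ moves with velocity $\partial_\eta a_0$. Let $S(\eta,\lambda)$ be the area of $\{a_0<\lambda\}$, $\lambda>0$. On each orbit of a regular level $\{a_0=\lambda\}$ the mean velocity is $v(\eta,\lambda)=-\partial_\eta S/\partial_\lambda S$. (If the level has two components, they are mirror images.)

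\begin{proposition}\label{action}
There is $k^*\in(-1,1)$, equal to $0$ for odd $\nu$, such that $v$ has the sign of $\eta-k^*\lambda^{1/2}$. At $\eta=k^*\lambda^{1/2}$ the level is one regular closed curve and $\partial_\eta^2S<0$.
\end{proposition}

\begin{proof}
By homogeneity let $\lambda=1$. For $|\eta|<1$ the level is one regular closed curve. We have $S=2w*n$, where $w=(1-\eta^2)_+^{1/2}$ and $n$ is the image of Lebesgue measure under $t\mapsto t^\nu/\nu$. Since $n$ is homogeneous of degree $\alpha-1$, $\alpha=1/\nu$, Euler's relation gives
\[
(1-\eta^2)S''+(2\alpha-1)\eta S'+(1-\alpha^2)S=2\bigl((w^3)'+3\eta w\bigr)*n'=0 .
\]
So every critical point of $S$ in $(-1,1)$ is a non-degenerate maximum, and there is at most one. For odd $\nu$ the function $S$ is even. For even $\nu$ we have $v<0$ on $(-1,0]$, while $v\to2$ as $\eta\to1$ because the orbit lingers near the equilibrium $t=\tau=0$. Thus there is exactly one. Finally, $S'<0$ for $\eta>1$, because $n$ decreases on $(0,\infty)$.
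\end{proof}

\subsection{Averaging}
Let $\iota(t,\tau,\eta)$ be $(-t,\tau,\eta)$ for even $\nu$ and $(-t,-\tau,-\eta)$ for odd $\nu$.

\begin{proposition}\label{aver}
(i) If $\pm(\eta-k^*\lambda^{1/2})>0$, there is a real $Z\in C_0^\infty(\bR^2)$ with $\pm(\partial_\eta a_0-\{a_0,Z\})>0$ on $\{a_0=\lambda\}$.

\smallskip\noindent
(ii) Given $\lambda$, there is a real $Z(t,\tau,\eta)\in C_0^\infty(\bR^3)$, odd under $\iota$, such that $\partial_\eta a_0-\{a_0,Z\}=v(\eta,a_0)$ when $(\eta,a_0)$ is near $(k^*\lambda^{1/2},\lambda)$.
\end{proposition}

\begin{proof}
(i) An ergodic measure on the level sits on a closed orbit, or at $t=\tau=0$ if $\eta^2=\lambda$. In both cases $\pm\partial_\eta a_0$ has positive mean. By compactness, its average along the flow $\Phi_s$ over a long time $T$ is positive on the whole level. Take $Z=-T^{-1}\int_0^T(T-s)\,\partial_\eta a_0\circ\Phi_s\,ds$ near the level.

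(ii) Integrate $\partial_\eta a_0-v$ along the closed orbits and take the odd part.
\end{proof}

\section{Quantum dynamics}

\subsection{Preliminary notes. Forbidden zone}
By a partition of unity we may assume that $\supp\psi$ is as close to $0$ as we wish. Cut the coefficients $g^{jk},V$ off to their values at $0$ outside a small ball. This gives an operator $H_0$ in $L^2(\bR^2)$ for whose coefficients $c$ the quantity $|c(x)-c(0)|+|x||\nabla c(x)|$ is uniformly small. Fix $\phi\in C_0^\infty$, equal to $1$ near $0$ and supported where $H_0=H$.

We write $T\approx0$ if $\|T\|=O(\ve^\infty)$, where $\ve$ is the current Planck constant. We recall the usual \emph{locality\/} argument. Let $A,A'$ be self-adjoint and let $Q_0,Q_1,\dots$ be nested cutoffs, so that $(1-Q_k)Q_j\approx0\approx[A,Q_k]Q_j$ for $k>j$. Suppose that $(A'-A)Q_k\approx0$ and $[A,Q_k]=O(\ve)$, all relative to $A$. For $R=(A-z)^{-1}$, iteration of
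\[
RQ_0\approx Q_jRQ_0+R[Q_j,A]RQ_0
\]
shows that $(1-Q_k)RQ_0$ and $[A,Q_k]RQ_0$ are $O(\ve^{k-1}|\Im z|^{-k})$. Since $(A'-z)Q_kRQ_0\approx Q_0+[A,Q_k]RQ_0$, the Helffer--Sj\"ostrand formula gives
\begin{equation}
g(A')Q_0\approx g(A)Q_0 .
\end{equation}
In particular $g(A)Q_0\approx0$ if $A$ lies above $\supp g$ near the cutoffs: add to $A$ a large positive term supported away from them. We call this \emph{ellipticity\/}.

The heat kernel bounds give $\|g(H_0){\bf 1}_\square\|_1\le C$ for each square $\square$ of side $h$. Hence for $r\ge ch$
\begin{equation}
\bigl\|g(H_0)\bigl(1+y^2+(x_1/r)^{2\nu}\bigr)^{-1}\bigr\|_1\le Crh^{-2},\qquad \|g(H)\phi\|_1\le h^{-C}.
\label{trace}
\end{equation}
For the second bound use twice the identity $\phi=(H+C)\phi_1R\phi-[H_0,\phi_1]R\phi$. Here $R=(H_0+C)^{-1}$, $\phi_1=1$ near $\supp\phi$, and both $R\phi$ and $[H_0,\phi_1]R\phi$ are Hilbert--Schmidt.

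\begin{proposition}\label{forb}
(i) $\ba_0(\eta)\ge cL^2$, where $L^2=\max(\hbar^{2\nu/(\nu+1)},\hbar|\eta|^{1-1/\nu})$. Moreover,
\begin{equation}
\|P_jP_ku\|\le C(\|H_0u\|+\|u\|).
\label{max}
\end{equation}
(ii) If $\lambda\le0$ and $H_0\ge\lambda+\Lambda$ with $\Lambda$ large enough, then $e(x,x,\lambda)\le C\exp(-c\Lambda^{1/2}/h)$ for $x$ near $0$.
\end{proposition}

\begin{proof}
(i) On every interval of length $\hbar/L$ the polynomial $\eta-t^\nu/\nu$ reaches size $cL$. If the first term in $L^2$ is the larger, this is seen from the leading coefficient. Otherwise $L\le|\eta|$, and the derivative has size at least $c|\eta|^{1-1/\nu}$ wherever the polynomial is smaller than $|\eta|/2$. So it has size $c'L$ on half of the interval, and Poincar\'e's inequality gives the lower bound. This bound implies $\|\hbar t^{\nu-1}u\|\le C\|\ba_0u\|$, that is, $\|[P_1,P_2]u\|\le C\|(P_1^2+P_2^2)u\|$. Integration by parts gives \eqref{max} for $P_1^2+P_2^2$, and then for $H_0$ by perturbation.

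(ii) Let $E'=\theta(\lambda-H)$. Differentiating $e^{sH}E'\phi e^{-sH_0}u$ in $s$, we get
\[
\|E'\phi u\|\le\int_0^\infty e^{s\lambda}\bigl\|[H_0,\phi]e^{-sH_0}u\bigr\|\,ds .
\]
Let $u\to\delta_x$. The Gaussian bound on $\supp\nabla\phi$ gives the integrand a factor $\exp(Cs-c/(h^2s))$. The spectral bound gives a factor $e^{-\Lambda s}$. Take the geometric mean and integrate.
\end{proof}

For large $\hbar$ we may take $\lambda=0$ and $\Lambda^{1/2}/h=c(\mu/h)^{1/(\nu+1)}$. \emph{This proves Theorem \ref{main}(iv).} From now on $\hbar\le C$.

Fix $g_0\in C_0^\infty$, equal to $1$ on a large interval, and put
\[
\sN[\chi]=\Re\Tr\bigl(\phi\,g_0(H)E\,\phi\,\chi(hD_y)\psi\bigr).
\]
Choose a large constant $C_1$ and then a large constant $\rho_0$. Let $\rho_1$ be the first of the numbers $2^j\rho_0$ with $\hbar\rho_1^{1-1/\nu}\ge C_1$. By Proposition \ref{forb} and ellipticity,
\begin{equation}
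\int e(x,x,0)\psi\,dx=\sN[\chi_*]+O(1),\qquad \chi_*(\eta)=\bar\chi(\eta/\rho_1).
\label{start}
\end{equation}
We split $\chi_*$ into the \emph{inner\/} piece $\bar\chi(\eta/\rho_0)$ and \emph{outer\/} pieces $\chi(\eta/\rho)$. Here $\rho=2^j\rho_0\in(\rho_0,\rho_1]$ and $\supp\chi\subset\pm[\frac12,2]$.

\subsection{Sum rule}
In this subsection and the next, $A$ is any self-adjoint operator and $E=\theta(-A)$.

\begin{proposition}\label{sumrule}
Let $X,Y$ be self-adjoint, with $X,Y,AX,AY$ of trace class. Then $D(X):=\Tr[X,[A,X]]E\ge0$ and
\[
\bigl|\Tr[AX+XA,Y]E\bigr|^2\le D(X)D(Y).
\]
\end{proposition}

\begin{proof}
Write $A=A_+-A_-$ with $A_\pm\ge0$, and put $x=(1-E)XE$, $y=(1-E)YE$. By cyclicity,
\[
D(X)=2\Tr x^*(A_+x+xA_-),\qquad \Tr[AX+XA,Y]E=2i\Im\Tr x^*(A_+y-yA_-).
\]
Apply the Cauchy--Schwarz inequality.
\end{proof}

Let $a,r$ be real symbols on $\bR^{2d}$, all of whose derivatives are $O(\langle z\rangle^C)$, quantized with Planck constant $\ve$. We say that \emph{$A$ has symbol $a$ on an open set $\Omega$\/} if, for a uniformly bounded $J$ and all $b\in C_0^\infty(\Omega)$,
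\[
AJb^\w\approx J(a+\ve^2r)^\w b^\w,\qquad J^*Jb^\w\approx b^\w\qquad\text{in trace norm}.
\]
Put $\Gamma=J^*EJ$ and
\[
{\rm Err}(b)=\Tr b^\w\Gamma-(2\pi\ve)^{-d}\int_{a<0}b\,dz .
\]
For $d=1$ we write $\dot p=\{a,p\}$, and $\int\cdots dt$ is the integral over the curve $\{a=0\}$ with respect to Hamiltonian time.

\begin{proposition}\label{weyl}
(i) If $a\ne0$ on $\supp b$, then ${\rm Err}(b)=O(\ve^\infty)$.

\smallskip\noindent
(ii) If $|a|+|\nabla a|\ge c$ on $\Omega$, then ${\rm Err}(b)=O(\ve^{1-d})$.

\smallskip\noindent
(iii) If in addition $d=1$, then for real $p,q\in C_0^\infty(\Omega)$
\begin{equation}
|{\rm Err}(\{ap,q\})|^2\le\Bigl(\int\dot p^2dt+C\ve\Bigr)\Bigl(\int\dot q^2dt+C\ve\Bigr).
\label{twist}
\end{equation}
Moreover, ${\rm Err}(b)=O(\ve^{1/2})$ if $b=\dot p$ on $\{a=0\}$.

\smallskip\noindent
The constants are polynomial in $1/c$ and in finitely many seminorms.
\end{proposition}

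\begin{proof}
(i) Let $a>0$ on $\supp\chi_1$, and $\chi_1=1$ near $\supp\chi$. The inequality $\Tr p^\w J^*EAJp^\w\le0$ with $p=\chi a^{-1/2}$ gives
\[
\|EJ\chi^\w\|_2^2\le C\ve^2\|EJ\chi_1^\w\|_2^2+O(\ve^\infty).
\]
Iterate this. Where $a<0$, argue in the same way with $1-E$.

(ii) Proposition \ref{sumrule} with $X=Jp^\w J^*$ and $Y=Jq^\w J^*$ gives
\begin{equation}
\begin{aligned}
&2\ve\,|\Tr\{ap,q\}^\w\Gamma|\le D(X)^{1/2}D(Y)^{1/2}+O(\ve^{3-d}),\\
&D(X)=\ve^2\Tr\{p,\{p,a\}\}^\w\Gamma+O(\ve^{3-d})=O(\ve^{2-d}).
\end{aligned}
\label{DD}
\end{equation}
Also $\int_{a<0}\{ap,q\}\,dz=0$, since $ap$ vanishes on the boundary. So ${\rm Err}(\{ap,q\})=O(\ve^{1-d})$.

Now let $b$ be supported near a point where $a=0$ and $\partial_ja\ne0$. Its primitive in $z_j$ that vanishes on $\{a=0\}$ has the form $ap$. Cut $p$ off away from $\{a=0\}$, and choose $q$ so that $\{\cdot,q\}=\partial_j$ on $\supp p$. Then (i) applies to $b-\{ap,q\}$.

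(iii) We have $\int_{a<0}\{p,\{p,a\}\}\,dz=\int\dot p^2dt$. Inserting (ii) into \eqref{DD} therefore gives \eqref{twist}. If $b$ vanishes on the curve, so does the function $p$ constructed in (ii), and \eqref{twist} gives ${\rm Err}(b)=O(\ve^{1/2})$. Finally, ${\rm Err}(\{a,p\})=O(\ve)$ because $\Tr[A,X]E=0$.
\end{proof}

For bounded $\mu$, apply (ii) to $H$ with $d=2$; large momenta are negligible by ellipticity. Since $\cE^\MW$ differs from the Weyl density by $O(\mu h^{-1})$, we get $\cR=O(h^{-1})$. \emph{So we assume from now on that $\gamma$ is small.}

\subsection{Critical points in dimension one}
\begin{proposition}\label{oned}
Let $d=1$, let $A$ have symbol $a$ on $\Omega$, and let $\|AJ\|\le\ve^{-C}$. Suppose that $\partial_\eta^2a\ge c$ and that $\partial_\eta a=0$ on a graph $\eta=k(y)$. Put $U(y)=-a(y,k(y))$.

\smallskip\noindent
(i) Suppose that $|U^{(j)}|\le C_j\omega^2$ for all $j$ and $\sum_{j\le m}|U^{(j)}|\ge c\omega^2$, with some $\omega\in[\ve^{1/2},1]$. Then ${\rm Err}(b)=O(1)$.

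\smallskip\noindent
(ii) In all cases ${\rm Err}(b)=O(\ve^{-\delta})$.
\end{proposition}

\begin{proof}
Conjugation by $\exp(i\ve^{-1}\int k\,dy)$ shifts $\eta$ by $k(y)$, up to $O(\ve^2)$ in the symbols. So we may assume $a=e(y,\eta)\eta^2-U(y)$ with $e\ge c$.

We shall rescale $y$ by $\ell$, $\eta$ by $\varrho$, and $A$ by $\varrho^2$. The new Planck constant is $\ve/(\ell\varrho)$. All composed rescalings below have $\ell,\varrho\ge\ve^{1-c}$, so the rescaled test operators are still microlocalized in $\Omega$. Hence the rescaled operator has the rescaled symbol. When the Planck constant is $\asymp1$, the bound ${\rm Err}=O(1)$ is trivial.

(i) The dyadic pieces $|\eta|\asymp\varrho\ge C\omega$ contribute $O(\ve/\varrho)$ by Proposition \ref{weyl}(i). Rescaling the rest, we may take $\omega=1$.

We use induction on $m$. The case $m\le1$ is Proposition \ref{weyl}(ii). For $m\ge2$ it suffices to treat a small neighborhood of a point $(y,\eta)=(0,0)$ at which $|U^{(m)}|\ge c$, $U^{(m-1)}=0$, and
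\[
\ell_*=\ve^{2/(m+2)}+\sum_{j\le m-2}|U^{(j)}(0)|^{1/(m-j)}
\]
is small. Decompose dyadically in $\ell\asymp|y|+|\eta|^{2/m}$ down to $\ell=C\ell_*$, and rescale with $\varrho=\ell^{m/2}$. The Planck constants satisfy $\ve_\ell\le(\ell_*/\ell)^2$. On the central piece either $\ve_\ell\asymp1$ or the induction hypothesis applies.

On the annuli the rescaled symbol is close to $e(0)\eta^2-c'y^m$. Thus $\{a=0\}$ consists there of at most four arcs, and each crosses the annulus of size $\ell$ in time $\asymp T_\ell=\ell^{1-m/2}$. Let $b$ now be supported in the union of the annuli. Suppose $b=\dot z$ on the arcs, where $z$ vanishes near both ends of each arc. Suppose also that $b$ and $z/T_\ell$ are $O(1+\log(\ell/\ell_*))$, with their rescaled derivatives. Splitting $z$ dyadically and using Proposition \ref{weyl}(iii), we get
\[
|{\rm Err}(b)|\le C\sum_\ell\bigl(1+\log(\ell/\ell_*)\bigr)\ve_\ell^{1/2}\le C .
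\]
It remains to cancel $\int b\,dt$ on each arc at cost $O(1)$.

If $m\ge3$, the times $T_\ell$ grow geometrically inwards. We subtract a bounded symbol supported in the innermost annulus, which costs $O(1)$ by Proposition \ref{weyl}(ii). Integrating from the outer end gives $z=O(T_\ell)$.

If $m=2$, put $T=\log(1/\ell_*)$, so that $\int b\,dt=O(T)$. On the arc choose fixed functions $p,q$ of $t/T$ with $\int p\dot q\,dt=1$, supported where $\ell\ge\ell_*^s$. Extend them to a conic neighborhood of the arc. Since $\ve\le\ell_*^2$, the terms $C\ve$ in \eqref{twist} are $O(\ell_*)$ if $s>0$ is small. So ${\rm Err}(\{ap,q\})=O(1/T)$, and we subtract $(\int b\,dt)\{ap,q\}$. Integrating from the inner end gives the required bound on $z$.

(ii) Fix a large $m$ and cut the $y$-axis into intervals of length $\ell=\ve^{2/(m+2)}$. On the interval centered at $y_0$ put $\omega^2=\ell^m+\sum_{j<m}|U^{(j)}(y_0)|\ell^j$. Remove $|\eta|\ge C\omega$ as above and rescale by $(\ell,\omega)$. If $\omega^2\le C\ell^m$, the Planck constant is $\asymp1$. Otherwise the new $U$ is close to a normalized polynomial of degree less than $m$, and (i) applies. The total error is $O(1/\ell)$.
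\end{proof}

\subsection{Drift}
Let $A,Y_1,Y_2$ be self-adjoint operators and $\sd_jT=i\ve^{-1}[T,Y_j]$. Let $\Psi$ be the algebra of operators that are uniformly bounded together with all their iterated $\sd$-derivatives. Assume $g(A),g(Y_1),g(Y_2)\in\Psi$ for all $g$.

A \emph{cutoff\/} is an operator $Q=\chi_2(Y_2)\chi_1(Y_1)$, with $\chi_j$ supported in fixed bounded open intervals. We write $Q\prec Q'$ if $\chi'_j=1$ near $\supp\chi_j$. For $T\in\Psi$ the commutator expansion gives $[T,Q]=O(\ve)$ and $(1-Q')TQ\approx0$.

Let $H$ be any self-adjoint operator, $E=\theta(-H)$, and let $J$ be bounded. Consider these conditions, for all $g$ and $Q$:
\begin{itemize}
\item[(a)] $g(H)JQ\approx Jg(A)Q$ and $J^*Jg(A)Q\approx g(A)Q$.
\item[(b)] $\|g(A)Q\|_1\le C\cV$ and $\|g(H)J\|_1\le\ve^{-C}\cV$.
\item[(c)] For some real $f\in C_0^\infty$ equal to $1$ near $0$, and $v=f(A)Qu$,
\[
\langle(\sd_1A)v,v\rangle\ge c\|v\|^2-o(1)\|u\|^2\qquad(\ve\to0).
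\]
\end{itemize}
We mollify $\theta(-\lambda)$ to
\[
\theta_\ve(\lambda)=\frac12-\frac1\pi\int_0^\infty\bar\chi(\ve t^2)\frac{\sin t\lambda}t\,dt .
\]

\begin{proposition}\label{drift}
Assume (a)--(c), and let $B=QB_0Q^*$ with $B_0\in\Psi$. Then
\begin{equation}
\Tr J^*g(H)EJB=\Tr(g\theta_\ve)(A)B+O(\ve\cV).
\label{drift1}
\end{equation}
If $g$ vanishes near $0$, condition (c) is not needed. If $f=1$ near $\supp g$, then
\begin{equation}
|\Tr g(A)e^{-itA}B|\le C_M\cV\langle t\rangle^{-M}\qquad\text{for }\ve t^2\le2\text{ and all }M.
\label{drift2}
\end{equation}
The proof of \eqref{drift2} does not involve $H$ or $J$.
\end{proposition}

\begin{proof}
By (b) and interpolation, (a) holds in Hilbert--Schmidt norm. Writing $g$ as a product of two functions, we get \eqref{drift1} when $g$ vanishes near $0$. So let $f=1$ near $\supp g$. By polarization it suffices to study $\|EJX\|_2^2$ and $u(t)=\Tr X^*e^{-itA}X$, where $X=g(A)QB_0$.

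\emph{An absorbing model.} Take cutoffs $Q\prec Q_1\prec Q_2\prec Q_3$ and a real $F\in C_0^\infty$ with $F(\lambda)=\lambda$ near $\supp f$. Put
\[
K=iF(A)+|1-f(A)Q_3|^2,\qquad k=iF+(1-f)^2,\qquad \tilde u(t)=\Tr X^*e^{-tK}X .
\]
Then $KQ_2\approx k(A)Q_2$ and $e^{-tk(A)}X=e^{-itA}X$. Each $\sd$-derivative of $e^{-tk(A)}$ costs a factor $\langle t\rangle$, so $(1-Q_2)e^{-tk(A)}X\approx0$ for $t\ge0$, $\ve t^2\le2$. By Duhamel's formula, $\tilde u=u+O(\ve^\infty\cV)$ for such $t$.

\emph{Deformation.} For $T\in\Psi$ put $T_\vartheta=\sum_{j<M}(-i\vartheta\sd_1)^jT/j!$. Since $f(A)\sd_1F(A)f(A)=f(A)(\sd_1A)f(A)$, condition (c) gives
\[
\Re K_\vartheta=|1-f(A)Q_3|^2+\vartheta\,\sd_1F(A)+O(\vartheta^2)\ge c'\vartheta
\]
for small $\vartheta\ge0$. Let $B'=(f(A)Q_1)^{M+1}XX^*$. It differs from $XX^*$ by $O(\ve^\infty\cV)$ in trace norm. Also $\|\sd_1^jB'\|_1\le C\cV$ for $j\le M$, since each Leibniz term keeps an undifferentiated factor $f(A)Q_1$.

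Now $\partial_\vartheta T_\vartheta=-i\sd_1T_\vartheta+O(\vartheta^{M-1})\sd_1^MT$, and a $\sd_1$-derivative has trace zero. Hence
\[
\partial_\vartheta\Tr B'_\vartheta e^{-tK_\vartheta}=O\bigl(\vartheta^{M-1}\langle t\rangle\cV\bigr).
\]
Integrating up to $\vartheta=c\langle t\rangle^{-1/2}$, we obtain $|\tilde u(t)|\le C_M\cV(\langle t\rangle^{-M}+\ve^M)$ for all $t\ge0$ and all $M$. This proves \eqref{drift2}.

\emph{Comparison with $H$.} For $\ve\le s\le1/\ve$ put
\[
R=(k(H)+s)^{-1},\quad \tilde R=(K+s)^{-1},\quad G=\Tr X^*J^*RJX,\quad \tilde G=\Tr X^*\tilde RX .
\]
The function $\tilde G$ is the Laplace transform of $\tilde u$, so $\tilde G=O(\cV)$. Since $k(H)JQ_2\approx JKQ_2$ and $[Q_2,K]Q_1\approx0$, two resolvent identities give
\[
G-\tilde G=\Tr X^*J^*RJ\,[Q_2,K]\tilde R[Q_1,K]\,\tilde RX+O(\ve^\infty\cV).
\]
Both $k(H)$ and $K$ are accretive. So $s\|R^*JX\|_2^2\le\Re G$ and $s\|\tilde RX\|_2^2\le\Re\tilde G$, whence
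\[
|G-\tilde G|\le C(\ve/s)^2|G\tilde G|^{1/2}+O(\ve^\infty\cV).
\]
Therefore $G=O(\cV)$ and $\int_\ve^{1/\ve}|G-\tilde G|\,ds=O(\ve\cV)$.

Finally, integrate the elementary inequality
\[
\Bigl|\theta(-\lambda)-\frac12-\frac1\pi\Im\Bigl(\int_\ve^\infty\frac{ds}{s+i\lambda}+\frac\ve{\ve+i\lambda}\Bigr)\Bigr|\le C\Re\frac\ve{\ve+i\lambda}
\]
(with $\Im$ taken under the integral) against the spectral measure of $H$ at $JX$. Up to negligible mass, this measure lives where $k(\lambda)=i\lambda$. Modulo $O(\ve\cV)$ we get
\[
\|EJX\|_2^2\equiv\frac{u(0)}2+\frac1\pi\int_\ve^{1/\ve}\Im\tilde G\,ds\equiv\frac{u(0)}2+\frac1\pi\int_0^\infty\bar\chi(\ve t^2)\Im u(t)\frac{dt}t,
\]
which is \eqref{drift1}.
\end{proof}

\begin{corollary}\label{smooth}
Let the hypotheses on $A$ hold uniformly for a parameter $p$ in a box $\prod(0,c_j]$, with $\ve(p)$ a monomial. Suppose that $u_g(p)=\cV^{-1}\Tr g(A)B$ is smooth on the closed box, each derivative being bounded by some $C^k$-norm of $g$ (for $g$ supported in a fixed interval). Then $\Phi(p)=u_{g\theta_{\ve(p)}}(p)$ is smooth on the closed box, with uniform bounds. Where $\ve(p)=0$, it is obtained by using $\theta(-\lambda)$ for $\theta_\ve$.
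\end{corollary}

\begin{proof}
Only $g$ supported near $0$ needs attention. By \eqref{drift2}, the function $\bar\chi(\ve(p)t^2)\,u_{g\exp(-it\lambda)}(p)$ is $O(\langle t\rangle^{-\infty})$. Its $p$-derivatives are polynomially bounded in $t$. By interpolation they are also $O(\langle t\rangle^{-\infty})$, so we may differentiate under the integral that defines $\theta_\ve$.
\end{proof}

\subsection{Outer zone}
We return to the operator \eqref{H}. For the piece $\chi(\eta/\rho)$ put
\begin{equation}
r=\gamma\rho^{1/\nu},\quad h_1=h\rho/r=\hbar\rho^{1-1/\nu},\quad \ve=h/\rho,\quad \cV=rh^{-2}.
\label{param}
\end{equation}
Then $h_1\le2C_1$ and $\ve\cV=1/h_1$. Put also $t=x_1/r$, $w=t^\nu/\nu$ and $Y_2=\ve D_y$, so that $P_2=\rho(Y_2-w)$.

Fix a small $r_0$, and let $|x|\ll r_0$ on $\supp\psi$. The pieces with $r\ge r_0$ are negligible by ellipticity.

\begin{proposition}\label{outer}
For $r\le r_0$ there is $Y_1$ such that (a)--(c) hold with $A=H_0$ and $J=\phi$. Moreover, \eqref{drift1} and \eqref{drift2} hold with $B=\chi(Y_2)\psi$.
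\end{proposition}

\begin{proof}
We move $Y_2$ and $w$ by the same vector field. Take an odd $\varphi\in C_0^\infty(\bR\setminus0)$ with $\varphi(w)=w^{1/4}$ on $[\frac18,8]$. Put $\varphi_1(t)=t^{1-\nu}\varphi(w)$ and
\[
Y_1=\Re\bigl(y\varphi(Y_2)\bigr)-Y',\qquad Y'=\Re(\varphi_1\ve D_t)=\frac r\rho\Re(\varphi_1P_1).
\]
Then $\sd_1Y_2=\varphi(Y_2)$, $\sd_1w=\varphi(w)$, and
\begin{equation}
\sd_1P_1=-\Re(\varphi_1'P_1),\qquad \sd_1P_2=\frac{\varphi(Y_2)-\varphi(w)}{Y_2-w}P_2 .
\label{dP}
\end{equation}
So all $\sd$-derivatives of $H_0$ are quadratic in $P$ with bounded coefficients, and $g(H_0)\in\Psi$. We use cutoffs in $|Y_1|<c$, $\frac14<\pm Y_2<4$, with $c$ small and $r_0\ll c$.

By ellipticity, at bounded energy $Y'=O(r/\rho)$ and $w=Y_2+O(1/\rho)$. So at bounded energy the cutoffs confine $x$ to $\{\phi=1\}$, and a suitable cutoff acts as the identity on $\chi(Y_2)\psi$. Together with locality, this gives (a) and the last assertion.

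The operator $Y'$ commutes with $Y_1$ and $Y_2$. Hence $y^jQ$ is a sum of terms $Y'^{\,i}Q'$ with $i\le j$. From this, from $w=Y_2-P_2/\rho$ and from \eqref{max}, the operator $(y^2+w^2)g(H_0)Q$ is bounded. So (b) follows from \eqref{trace}.

For $\frac18\le|w|,|Y_2|\le8$ both factors in \eqref{dP} are positive. Indeed, $\varphi$ increases there, while $\varphi_1=ct^{1-3\nu/4}$ (for $t>0$, and odd in $t$) decreases. Let $v=f(H_0)Qu$. On the set of the remaining $w$ we have $|P_2|\ge c\rho$, so by \eqref{max} the norm of $P_jv$ on that set is $O(\|v\|/\rho)$, up to negligible terms. The non-constant parts of $g^{jk}$ and $V$ contribute little, by the choice of $H_0$, and ordering errors are $O(h/r)=O(1/\rho)$. Finally, $\sum\|P_jv\|^2\ge c\|v\|^2$ if $\supp f$ is small, because $V\ge\epsilon_0$. This proves (c).
\end{proof}

\subsection{Inner zone}
Until Section 4 we assume that $\hbar$ is small. Put $k(y)=k^*W(y)^{1/2}$. We split the inner piece into one \emph{periodic\/} piece, supported near $k(0)$, and finitely many \emph{non-periodic\/} pieces, each supported near a point $\eta_0\ne k(0)$.

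\begin{proposition}\label{inner}
Proposition \ref{outer} holds for the non-periodic pieces, with $\rho=1$ in \eqref{param}.
\end{proposition}

\begin{proof}
Take $Z$ from Proposition \ref{aver}(i) for $(\eta_0,W(0))$, and put $Y_1=\pm(y-\gamma Z^\w(t,\hbar D_t))$. Since $Y_1\mp y=O(\gamma)$, conditions (a) and (b) follow as before. On the range of the cutoffs, $H_0$ and $\sd_1H_0$ are close to the $\hbar$-quantizations of
\[
\kappa(0)\bigl(a_0-W(0)\bigr)\quad\text{and}\quad\pm\kappa(0)\bigl(\partial_\eta a_0-\{a_0,Z\}\bigr)\qquad\text{at }\eta=\eta_0 .
\]
So (c) is G{\aa}rding's inequality.
\end{proof}

\subsection{Periodic orbits}
Let $\chi$ be the periodic piece. We regard $H_0$ as an $h$-pseudodifferential operator in $y$ with values in operators on $L^2(\bR_t)$; $\tr$ is the trace in this space. By locality we may replace $\eta$ in its symbol by a bounded function equal to $\eta$ near $\supp\chi$. The full Weyl symbol $a(t,\tau,y,\eta)$ then belongs to $S(1+\tau^2+t^{2\nu})$ and is elliptic for large $(t,\tau)$.

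Take $Z$ from Proposition \ref{aver}(ii) with $\lambda=W(0)$. Solve $\hbar\partial_\eta{\bf U}=-iZ^\w{\bf U}$, ${\bf U}(0)=1$. Let $\tilde\ba(y,\eta)$ and $\tilde{\bf b}(y,\eta)$ be the operator-valued symbols of $H_0$ and $\chi(hD_y)\psi$ after conjugation by ${\bf U}(hD_y)$.

In the variables $(t,y/\gamma)$ this unitary operator is the time-one $\hbar$-propagator of $\eta Z(t,\tau,s\eta)$, $0\le s\le1$. By Egorov's theorem it transforms Weyl symbols, up to $O(\hbar^2)$, by a volume-preserving map $\mathcal K$ that fixes $\eta$ and moves $y$ by $O(\gamma)$. This holds with all derivatives in $y$ and $\gamma$, the latter costing powers of $\langle t\rangle$. Indeed, the conjugation commutes with $\partial_y$, and on symbols proportional to $e^{i\xi y}$ it depends on $\gamma$ only through $\gamma\xi$. We record three consequences.

First, at $\gamma=0$ we have
\begin{equation}
\tilde\ba=\kappa(y)\bigl({\bf U}^*\ba_0{\bf U}-W(y)\bigr),\qquad \tilde{\bf b}=b_0:=\psi(0,y)\chi(\eta).
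\label{frozen}
\end{equation}
Second, by the choice of $Z$ and division of symbols,
\begin{equation}
\nabla_{y,\eta}\tilde\ba=\xi+{\bf c}\,\tilde\ba+O(\gamma+\hbar),\qquad \xi=\kappa(y)\bigl(-W'(y),\,v(\eta,W(y))\bigr).
\label{grad}
\end{equation}
Here ${\bf c}$ and the remainder are bounded symbols, and $|\xi|\asymp|W'|+|\eta-k(y)|$. Third, $a$ and $\gamma Z$ are invariant under $\iota$ combined with $\gamma\mapsto-\gamma$. Therefore
\begin{equation}
\text{the spectrum of $\tilde\ba$ is invariant under }(\eta,\gamma)\mapsto((-1)^\nu\eta,-\gamma).
\label{sym}
\end{equation}

We also need the Bohr--Sommerfeld rule \cite{CdV}. It applies to a real symbol, elliptic at infinity and without subprincipal term, whose zero level is one regular closed curve. It says that the eigenvalues near $0$ are simple and satisfy
\begin{equation}
\tilde S(\tilde\lambda_n)=2\pi\hbar(n+\tfrac12)+r_n,\qquad r_n=O(\hbar^\infty),\qquad \tilde S=\tilde S_0+O(\hbar^2).
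\label{BS}
\end{equation}
Here $\tilde S_0(\lambda)$ is the area enclosed by the level $\lambda$, and the last relation holds with all derivatives in $\lambda$ and in the parameters, for us $(y,\eta,\gamma)$.

We may assume $r_n=0$. Indeed, the derivatives of $r_n$ are $O(\hbar^{-C})$ by perturbation theory, hence $O(\hbar^\infty)$ by interpolation. So we can subtract from $\tilde S$ the terms $r_n$ times bump functions of width $c\hbar$. By averaging, $\tilde S$ also has the symmetry \eqref{sym}. By Proposition \ref{action}, the eigenvalues $\tilde\lambda_n$ of $\tilde\ba$ near $0$ have spacing $\asymp\hbar$, bounded derivatives, and $\partial_\eta^2\tilde\lambda_n\ge c$.

\begin{proposition}\label{per}
For the periodic piece,
\begin{equation}
\sN[\chi]=\frac1{2\pi h}\Re\iint\tr\tilde{\bf b}\,\theta(-\tilde\ba)\,dy\,d\eta+O(\hbar^{-1}+h^{-\delta}).
\label{fibre}
\end{equation}
Under condition \eqref{type} the term $h^{-\delta}$ may be omitted.
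\end{proposition}

\begin{proof}
Let $\varrho_0=M\max(\gamma,\hbar^{1/2})$ with a large constant $M$. For $\varrho=2^j\varrho_0$ consider the functions $\bar\chi(|\xi|/\varrho)\bar\chi(\lambda/\varrho^2)$, where $\lambda$ is the spectral variable. Their successive differences split $1$ into the \emph{core\/} $\bar\chi(|\xi|/\varrho_0)\bar\chi(\lambda/\varrho_0^2)$ and products supported in $|\xi|\le C\varrho$, $|\lambda|\le C\varrho^2$. On each product either $|\xi|\asymp\varrho$ or $|\lambda|\asymp\varrho^2$. Each lies in the strip $|\eta-k(y)|\le C\varrho$, which we cut into $O(1/\varrho)$ squares of side $c\varrho$. We compare the two sides of \eqref{fibre} piece by piece.

\emph{Outside the core.} On the square centered at $z_0$ put $\hat\ba(z)=\varrho^{-2}\tilde\ba(z_0+\varrho z)$, and extend it to $\bR^2$ by a smooth retraction. The Planck constant is $\ve=h/\varrho^2\le h^{1/3}$. By \eqref{grad} and \eqref{BS},
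\begin{equation}
\|\partial^\alpha\hat\ba\,(\hat\ba+i)^{-1}\|\le C_\alpha,\qquad \tr(1+\hat\ba^2)^{-1}\le C\varrho^2/\hbar .
\label{cell}
\end{equation}
We apply Proposition \ref{drift} to $H/\varrho^2$ and $A=\hat\ba^\w$, with $\cV=\varrho^2/(\hbar\ve)$ and with $Y_1,Y_2$ linear in $z$. Condition (a) is locality. By \eqref{cell}, Beals' theorem and the Helffer--Sj\"ostrand formula, $g(A)$ has a symbol whose derivatives in $z$ and in $\ve\ge0$ have trace norm $O(\varrho^2/\hbar)$. This symbol equals $g(\hat\ba)$ at $\ve=0$. So (b) holds. If $|\xi|\asymp\varrho$, let $\sd_1$ be the derivative in the direction $\xi(z_0)$; then (c) follows from \eqref{grad}, since $M$ is large. If $|\lambda|\asymp\varrho^2$, (c) is not needed.

Corollary \ref{smooth} with $p=\ve$ gives $\Phi(\ve)=\Phi(0)+O(\ve)$. So the square contributes its share of the integral in \eqref{fibre}, with error $O(\ve\cV)=O(\varrho^2/\hbar)$. These errors sum to $\sum_\varrho O(\varrho/\hbar)=O(1/\hbar)$.

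\emph{The core for $\gamma\ge\hbar^{1/2}$.} A gauge transformation replaces $\eta-k(y)$ by $\eta$. Apart from this shift it changes the symbols by $O(h^2)$. Since $\partial_\eta^2\tilde\lambda_n\ge c$, this changes the right side of \eqref{fibre} by $O(1/\hbar)$.

Let $\zeta=\bar\chi(\eta/C\varrho_0)$ be equal to $1$ on the core. Then $1$ is the sum of $\zeta$ and the non-core pieces, minus $\zeta$ times the non-core pieces. The last terms are handled as above, on rectangles $\varrho\times\varrho_0$ with $\ve=h/(\varrho\varrho_0)$. For $|\xi|\asymp\varrho\gg\varrho_0$ we have $|W'|\asymp\varrho$ on them, so $\sd_1$ can be taken in the $y$-direction.

For $\zeta$ itself use the variables $(t,\tau,y,\eta/\gamma)$. In them all symbols are regular, with the single Planck constant $\hbar\le h^{2/3}$. Proposition \ref{weyl}(ii) with $d=2$ gives the phase space integral with error $O(1/\hbar)$. With $d=1$ it gives the same integral for the right side of \eqref{fibre}, with error $O(\varrho_0/h)=O(1/\hbar)$.

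\emph{The core for $\gamma\le\hbar^{1/2}$.} Now $\varrho_0\asymp\hbar^{1/2}$ and $\ve\asymp\gamma$. On each square only $O(1)$ eigenvalues $\hat\lambda$ of $\hat\ba$ matter, and they are simple and uniformly separated.

We use the decoupling of isolated bands (\cite{PST}; see \cite{Be} for vanishing fields). If $u$ is a smooth normalized eigenvector, there are symbols ${\bf u}\sim u+\ve u_1+\cdots$ and real $l\sim\hat\lambda+\ve l_1+\cdots$ such that, modulo $O(\ve^\infty)$ on the square,
\[
\hat\ba\#{\bf u}={\bf u}\#l,\qquad {\bf u}^*\#{\bf u}=1,\qquad g(\hat\ba^\w)=\sum{\bf u}^\w g(l^\w){\bf u}^{\w*}.
\]
The sum runs over the bands meeting $\supp g$, and different bands are orthogonal. The first equation gives $l_1=\frac1{2i}u^*\{\hat\ba+\hat\lambda,u\}$.

By \eqref{frozen}, $(\partial_{z_1}\hat\ba)u$ is a multiple of $u$ up to $O(\gamma/\varrho_0)$. Fix the phase by $u^*\partial_{z_2}u=0$ everywhere and $u^*\partial_{z_1}u=0$ for $z_2=0$. Then $\partial_{z_1}u$ and $l_1$ are $O(\gamma/\varrho_0)$. Hence
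\begin{equation}
l=\hat\lambda+O(\gamma^2/\varrho_0).
\label{eff}
\end{equation}

Since $\tilde{\bf b}u=b_0u+O(\ve)$, the contribution of the square is, up to $O(1)$, a sum of scalar traces $\Tr b^\w\Gamma$ in which $H/\varrho_0^2$ has symbol $l$. By Propositions \ref{weyl}(ii) and \ref{oned}(ii), each equals its phase space integral up to $O(h^{-\delta/2})$. By \eqref{eff} and convexity, $l$ and $\hat\lambda$ have different signs on a set of area $O(\gamma/\varrho_0)$. So replacing $l$ by $\hat\lambda$ costs $O(1/\varrho_0)$. There are $O(1/\varrho_0)$ squares, and the total error is
\[
O\bigl(\hbar^{-1/2}(h^{-\delta/2}+\hbar^{-1/2})\bigr)=O(\hbar^{-1}+h^{-\delta}).
\]

Finally, assume \eqref{type}. We may suppose $\hbar\ge h^\delta$ with $\delta$ small, since otherwise $h^{-\delta}\le\hbar^{-1}$. Then $\gamma\ll\varrho_0^m$. By \eqref{frozen}, the function $U$ associated with $l$ satisfies
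\[
\varrho_0^2U=\kappa(y)\bigl(W(y)-\min\lambda_n\bigr)+O(\gamma)
\]
with derivatives, the minimum being taken near $k(0)$. So Proposition \ref{oned}(i) applies with
\[
\varrho_0^2\omega^2\asymp|W(y_0)-\min\lambda_n|+\sum_{1\le j\le m}|W^{(j)}(y_0)|\varrho_0^j\ge c\varrho_0^m,
\]
and it replaces $h^{-\delta/2}$ by $1$.
\end{proof}

\section{Calculations}
Let $\cE^{\rm W}=(4\pi h^2)^{-1}V\det(g^{jk})^{-1/2}$ be the Weyl density, and $p_j=\xi_j-\mu V_j$. We compare $\sN[\chi]$ with
\begin{gather*}
\sW[\chi]=(2\pi h)^{-2}\iint\psi(x)\chi(\xi_2)\,\theta\Bigl(V-\sum g^{jk}p_jp_k\Bigr)dx\,d\xi,\\
\sM[\chi]=\int\psi\,\chi(\mu V_2)\,\cE^\MW dx,\qquad \sW'[\chi]=\int\psi\,\chi(\mu V_2)\,\cE^{\rm W}dx .
\end{gather*}
A subscript $0$ means that $g^{jk},V,\psi$ are frozen at $(0,y)$. In particular $\sN_0[\chi]=(2\pi h)^{-1}\iint\psi(0,y)\chi(\eta){\bf n}_0\,dy\,d\eta$. If $C_1$ is large, then $\chi_*$ equals $1$ wherever ${\bf n}_0$, $\cE^\MW$ or $\cE^\MW_0$ is non-zero. So by \eqref{start}, modulo $O(1)$,
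\begin{equation}
\cR\equiv|(\sN-\sM)[\chi_*]|,\qquad \cR^*\equiv|(\sN-\sM)[\chi_*]-(\sN_0-\sM_0)[\chi_*]|.
\label{goal}
\end{equation}

\subsection{Outer and non-periodic zones}
We use \eqref{param}, with $\beta=1/\rho$, $r$ and $h_1$ as independent parameters. Then $h=\beta rh_1$ and $\ve=\beta^2rh_1$.

\begin{proposition}\label{local}
The function $u_g=\cV^{-1}\Tr g(H_0)\chi(Y_2)\psi$ is smooth in $(\beta,r,h_1)$, including zero and negative values, with the bounds required in Corollary \ref{smooth}. It is even in $\beta$. For real $g$, its real part is even in $h_1$.
\end{proposition}

\begin{proof}
Near $x=(rt,y)$ use the variable $s$, with $x+hs$ as the old variable. After a gauge transformation $Y_2$ becomes $w+\beta D_{s_2}$, and $H_0$ becomes
\begin{gather*}
L=\sum\Pi_jg^{jk}(x+hs)\Pi_k-V(x+hs),\\
\Pi_1=D_{s_1},\qquad \Pi_2=D_{s_2}-\frac{(t+\beta h_1s_1)^\nu-t^\nu}{\nu\beta}.
\end{gather*}
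In terms of the integral kernel,
\begin{equation}
u_g=\iint\psi(rt,y)\,\bigl[g(L)\chi(w+\beta D_{s_2})\bigr](0,0)\,dt\,dy .
\label{ug}
\end{equation}
The coefficients of $L$ are smooth in all parameters, with polynomial bounds in $(t,s)$. By commuting with weights and by interior elliptic regularity, $(L-z)^{-1}$ is continuous in the Schwartz seminorms $\|s^\alpha(\langle t\rangle^{1-\nu}\partial_s)^{\alpha'}u\|$. The bounds are uniform in $t$ and polynomial in $|\Im z|^{-1}$.

Hence the kernel $g(L)(0,\cdot)$ and each of its parameter derivatives have all these seminorms $O(\langle t\rangle^C)$, with an exponent independent of $\alpha,\alpha'$. So the integrand of \eqref{ug} is smooth. It decays rapidly in $t$, because for large $t$ the multiplier is supported at frequencies larger than $c|t|^\nu$.

The reflection $s\mapsto-s$ reverses the sign of $\beta$. Combined with complex conjugation, it reverses the sign of $h_1$.
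\end{proof}

By Proposition \ref{outer} and Corollary \ref{smooth}, an outer piece with $r\le r_0$ satisfies
\[
\sN=\cV\,\Phi(\beta,r,h_1)+O(1/h_1),
\]
where $\Phi$ is real and smooth, $\partial_\beta\Phi=0$ at $\beta=0$, and $\partial_{h_1}\Phi=0$ at $h_1=0$. Its boundary values are read off from \eqref{ug}. For $\beta=0$, $L$ is a Landau Hamiltonian. For $h_1=0$ it has constant coefficients and no field. For $r=0$ it is the frozen operator, which commutes with $D_{s_2}$. Thus
\[
\cV\Phi(0,r,h_1)=\sM,\qquad \cV\Phi(\beta,r,0)=\sW,\qquad \cV\Phi(0,r,0)=\sW',
\]
and putting $r=0$ in $\Phi$ gives the frozen quantities, including $\sN_0=\cV\Phi(\beta,0,h_1)$.

Let $\Delta=\sN-\sW-\sM+\sW'$. Then $\Delta_0/\cV$ is a mixed second difference of $\Phi$, and $(\Delta-\Delta_0)/\cV$ is a mixed third difference up to $O(\ve)$. Taylor's formula gives
\begin{equation}
\Delta_0=O(\cV\beta^2h_1^2)=O(1/r),\qquad \Delta-\Delta_0=O(\cV\beta^2rh_1)=O(1/h_1).
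\label{outdiff}
\end{equation}
For $r\ge r_0$ the first bound is unchanged, and it implies the second because $\Delta$ is negligible. The sums of these bounds over $\rho$ are $O(1/\gamma)$ and $O(1/\hbar)$.

For the non-periodic pieces use Proposition \ref{inner}, with $\beta=1$, $r=\gamma$, $h_1=\hbar$. The same argument gives
\begin{equation}
\sN_0-\sW_0=O(1/\gamma),\qquad (\sN-\sW)-(\sN_0-\sW_0)=O(1/\hbar).
\label{inndiff}
\end{equation}

\subsection{Periodic orbits}
Let $\saw(s)$ be $s$ minus the nearest integer.

\begin{proposition}\label{percalc}
For the periodic piece, $(\sN-\sW)-(\sN_0-\sW_0)$ obeys the remainder estimate of Proposition \ref{per}. Moreover $\sN_0-\sW_0=O(\hbar^{1/2}h^{-1})$, and this improves to $O(1/\gamma)$ if $|W'|+|W''|\ge\epsilon_0$.
\end{proposition}

\begin{proof}
Since $\mathcal K$ preserves volume, $\sW$ is the phase space integral corresponding to the right side of \eqref{fibre}. Write $\tilde{\bf b}=b_0+\gamma{\bf b}_1$. By Proposition \ref{weyl}(ii) with $d=1$, the term $\gamma{\bf b}_1$ contributes $O(\gamma/h)=O(1/\hbar)$ to $\sN-\sW$.

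Let $\tilde S$ and $\tilde S_0$ now be taken at $\lambda=0$. The number of negative eigenvalues of $\tilde\ba$ is the integer nearest to $\tilde S/2\pi\hbar$. This holds at $\gamma=0$ by Sturm's oscillation theorem, and for other $\gamma$ by continuity. So $b_0$ contributes
\[
\frac1{2\pi h}\iint b_0\Bigl(\frac{\tilde S-\tilde S_0}{2\pi\hbar}-\saw\frac{\tilde S}{2\pi\hbar}\Bigr)dy\,d\eta .
\]
The same expression with $\gamma=0$ in the integrand is $\sN_0-\sW_0$. The first term in the bracket is $O(\hbar)$ together with its $\gamma$-derivative, so it is harmless.

For the second term fix $y$. By the Morse lemma, $\tilde S=S^*(\gamma)-\zeta^2$ in a new variable $\zeta$, and $b_0\,d\eta=b(\zeta,\gamma)\,d\zeta$. Replacing $b(\zeta,\gamma)$ by $b(\zeta,0)$ changes the integral by $O(\gamma)$. By \eqref{sym}, $S^*(\gamma)=S^*(0)+O(\gamma^2)$. The Fourier series of $\saw$ and stationary phase give
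\[
\int b(\zeta,0)\saw\frac{S^*-\zeta^2}{2\pi\hbar}\,d\zeta=\sum_{n\ne0}c_ne^{inS^*/\hbar},\qquad |c_n|\le C\hbar^{1/2}|n|^{-3/2}.
\]
This sum is $O(\hbar^{1/2})$. Between $0$ and $\gamma$ it changes by at most
\[
C\sum_{n\ge1}\hbar^{1/2}n^{-3/2}\min(1,n\gamma^2/\hbar)\le C\gamma .
\]
This proves the first two claims. If $|W'|+|W''|\ge\epsilon_0$, then $S(\eta,W(y))$ is a Morse function of $(y,\eta)$, and stationary phase in both variables replaces $\hbar^{1/2}$ by $\hbar$.
\end{proof}

\subsection{Summation}\label{sum}
Two elementary terms remain. For the whole inner piece $\chi$, with $\Theta=V\det(g^{jk})^{-1/2}$,
\[
\sM-\sW'=-\frac1{2\pi h}\iint\psi(\gamma t,y)\chi(t^\nu/\nu)|t|^{\nu-1}\saw\frac{\Theta(\gamma t,y)}{2\hbar|t|^{\nu-1}}\,dt\,dy .
\]
In the variable $t\Theta^{-1/(\nu-1)}$ only the amplitude depends on $\gamma$, and it is Lipschitz in $\gamma$. So this term differs from its frozen version by $O(1/\hbar)$. The frozen version is $O(\hbar/h)=O(1/\gamma)$, by one integration by parts.

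Next, $(\sW-\sW')[\chi_*]$ is $\cV$ times an integral of $\bar\chi(w+\beta p_2)-\bar\chi(w)$, with the parameters \eqref{param} of $\rho_1$. This integral is smooth in $(\beta,r)$, is even in $\beta$, and vanishes at $\beta=0$. Here $h_1\asymp1$, so $\cV\beta^2\asymp1/r$. Hence the frozen version is $O(1/r)=O(1/\gamma)$, and the difference from it is $O(1)$.

Now $(\sN-\sM)[\chi_*]=\Delta[\chi_*]+(\sW-\sW')[\chi_*]$. Add these two estimates to \eqref{outdiff}, \eqref{inndiff} and Proposition \ref{percalc}. By \eqref{goal} we obtain
\[
\cR^*\le C\hbar^{-1}+Ch^{-\delta},\qquad \Bigl|\int\cE^\MW_\corr(y)\psi(0,y)\,dy\Bigr|\le C\hbar^{1/2}h^{-1},
\]
with no term $h^{-\delta}$ under \eqref{type}. This proves (ii) and the first part of (iii) for small $\hbar$.

If $\mu\le C_0h^{-\nu/3}$, both $\hbar^{1/2}h^{-1}$ and $h^{-\delta}$ are $O(1/\hbar)$. If $|W'|+|W''|\ge\epsilon_0$, the correction is $O(1/\gamma)$, which is $O(1/\hbar)$ for $\mu\le C_0h^{-\nu/2}$. This proves (i).

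\section{Ultra-strong magnetic field}

\subsection{Band functions}
For $\nu=2$ the next statement was conjectured by Helffer and L\'eautaud \cite{HL}. They proved it for the lowest band and for all sufficiently high bands, and gave a numerically assisted proof for the second. For general $\nu$, uniqueness of the minimum of the lowest band was completed by Fournais and Persson Sundqvist \cite{FP}. Identity \eqref{second} below is modeled on the second-variation formula for marginals of Ball, Barthe and Naor \cite{BBN}.

\begin{proposition}\label{band}
For every $\nu\ge2$ and every $n$, the function $\lambda_n$ has exactly one critical point $k_n$, and $\lambda_n''(k_n)>0$. For odd $\nu$, $k_n=0$.
\end{proposition}

\begin{proof}
We have $\lambda_n\to\infty$ as $|\eta|\to\infty$, and $\lambda_n$ is even for odd $\nu$. So it suffices to prove $\lambda''>0$ at each critical point of $\lambda=\lambda_n$. By scaling let $\hbar=1$. Put $p=t^\nu/\nu-\eta$, and let $u$ be the real normalized eigenfunction. At a critical point $\int pu^2dt=0$. Define
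\[
\mathcal H=u'^2+(\lambda-p^2)u^2,\qquad K=\int_t^\infty2pu^2\,dt,\qquad\text{so that}\quad\mathcal H'=p'K'.
\]
On $t\ge0$ we have $K\ge0$. Indeed, $p$ increases on $\bR$ for odd $\nu$, and on $[0,\infty)$ for even $\nu$, and $K$ vanishes at both ends of this interval. Consequently
\[
\mathcal H-p'K=\int_t^\infty p''K\,dt>0\qquad(t\ge0).
\]
The half-line $t\le0$ is symmetric, with $\eta\mapsto-\eta$ for odd $\nu$. So $\mathcal H>0$ everywhere, $\Phi=K/\mathcal H$ is smooth, and $s=p'\Phi$ lies in $[0,1)$. Moreover $\mathcal H\Phi'=-2pu^2(1-s)$.

Let $v=\partial_\eta u$. Then $\frac12\lambda''=1-2\int puv\,dt$ and $uv'-u'v=K$. Since $uu''-u'^2=-\mathcal H$, we can write $(v,v')=\alpha(u,u')-\Phi(u',u'')$ with a smooth function $\alpha$. Compatibility gives $\alpha'u=\Phi'u'$, that is, $K\alpha'=-p\Phi(1-s)(u^2)'$. Integrating by parts,
\[
-2\int puv=-\int K\alpha'+\int p\Phi(u^2)'=\int p\Phi(2-s)(u^2)'.
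\]
One more integration by parts gives
\begin{equation}
\tfrac12\lambda''=\int\bigl(u^2(1-s)^2+\mathcal H\Phi'^2+pp''u^2\Phi^2\bigr)dt .
\label{second}
\end{equation}

It remains to show $\int_0^\infty pp''u^2\Phi^2dt\ge0$. Put $q=\nu-1$ and $f(s)=\sum_{j\ge3}s^j/(j(j-1))$, so that $f+(1-s)f'=s^2/2$. From $\mathcal Hs'=q\mathcal Hs/t+\mathcal H'(1-s)$ we get
\[
\frac1qpp''u^2\Phi^2=-\Bigl(\frac{\mathcal Hf(s)}{t^{2q+1}}\Bigr)'+\frac{\mathcal H}{t^{2q+2}}\sum_{j\ge3}\frac{qj-2q-1}{j(j-1)}s^j .
\]
Every coefficient of the series is non-negative, since $q\ge1$. The function under the derivative is non-negative, bounded at $0$, and tends to $0$ at infinity. Integration finishes the proof.
\end{proof}

\subsection{Calculations}
Let $c\le\hbar\le C$, so that $\gamma\asymp h$ and $\rho_1$ is bounded. Only finitely many bands matter on $\supp\chi_*$, and they are uniformly separated. We decouple them as in the proof of Proposition \ref{per}, now with ${\bf U}=1$, $\varrho_0=1$ and $\ve=h$.

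The scalar symbols are $l_n=\kappa(\lambda_n-W)+O(\gamma)$, with derivatives. By \eqref{eff} and \eqref{sym}, the term of order $\gamma$ vanishes for even $\nu$ and is odd in $\eta$ for odd $\nu$. With Proposition \ref{band} this gives
\[
l_n=\kappa(y)\bigl(\lambda_n(\eta)-W(y)\bigr)+O\bigl(\gamma|\eta-k_n|+\gamma^2\bigr).
\]
Since $k_n$ is the only critical point of $\lambda_n$ and is non-degenerate, for each $y$ the signs of $l_n$ and $\lambda_n-W$ differ on a set of $\eta$ of measure $O(\gamma)$. So the phase space integrals of the bands add up to $\sN_0[\chi_*]+O(1)$.

Propositions \ref{weyl}(ii) and \ref{oned}(ii) now give $\sN[\chi_*]=\sN_0[\chi_*]+O(h^{-\delta})$. The error is $O(1)$ under \eqref{type}, by Proposition \ref{oned}(i). It is also $O(1)$ under \eqref{nondeg}, since then $|l_n|+|\nabla l_n|\ge c$.

Finally, $\sW'-\sW'_0=O(\gamma^2h^{-2})=O(1)$ for $\chi_*$. By the first estimate of subsection \ref{sum}, $\sM-\sM_0=O(1)$ as well. By \eqref{goal}, parts (ii) and (iii) hold in this range. Theorem \ref{main} is proved.\qed

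\end{document}
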